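\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\tp}{{\mathrm{top}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\title[Reducible Jacobi pencils]{Codimension and factors of reducible Jacobi pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
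\begin{abstract}
Let $A$ be a diagonal $n\times n$ matrix, and let $B$ be a symmetric tridiagonal matrix with zero diagonal and non-zero couplings. We study when the spectral curve $\det(\lambda+A+wB)=0$ is reducible.

We prove that the reducible pencils have codimension at least $\lfloor n/2\rfloor$, with equality for every odd $n$. The best previous lower bound was $2$. For pairwise distinct diagonal entries we decide two conjectures of B.~Shapiro. The set of sites attached to a factor always has its barycenter at the middle of the chain, but it need not be invariant under reversal, even for real symmetric pencils. The factorization strata have the expected codimension for factors of degree at most two, while for every $n\ge13$ some stratum is larger than expected.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over $\C$, and $n\ge2$. The dimension of a constructible set is the largest dimension of its components. The homogeneous part of highest degree of a non-zero polynomial $F$ is denoted by $F^\tp$. The adjugate of a square matrix $M$ is denoted by $M^\vee$.

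\subsection{Setup}
A (connected) \emph{Jacobi pencil} is a matrix
\[
A+wB=\begin{pmatrix}
a_1&wb_1&&\\ wb_1&a_2&\ddots&\\ &\ddots&\ddots&wb_{n-1}\\ &&wb_{n-1}&a_n
\end{pmatrix},\qquad (a,b)\in\cX_n:=\C^n\times(\C^*)^{n-1}.
\]
The indices $1,\dots,n$ are called \emph{sites}. The polynomial $\chi(\lambda,w)=\det(\lambda+A+wB)$ defines the \emph{spectral curve}. It is even in $w$, and it depends on $b$ only through $c_k:=b_k^2$. The map $b\mapsto c$ is finite and \'etale, so dimensions can be counted in either set of coordinates.

Let $\Red_n\subset\cX_n$ be the set of pencils for which $\chi$ is reducible. Outside this set all the eigenvalues of $A+wB$ are branches of one algebraic function of $w$.

\medskip
\noindent{\bf Problem.} \emph{How many conditions does reducibility impose on a Jacobi pencil? Which groups of eigenvalues can split off?}
\medskip

A block decomposition of the pencil forces reducibility, but it is not the only cause. Indeed, $\lambda+A+wB$ has corank at most one when $w\ne0$, even where two components of the curve meet.

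\subsection{The sites of a factor}
Let $\cU_n\subset\cX_n$ be the open set where the $a_i$ are pairwise distinct. Over $\cU_n$ every factor $F$ of $\chi$, monic in $\lambda$, satisfies $F(\lambda,0)=\prod_{i\in S}(\lambda+a_i)$ for a unique set of sites $S$. For $\emptyset\ne S\subsetneq\{1,\dots,n\}$, the \emph{stratum} $\cR_{n,S}\subset\cU_n$ consists of the pencils that have such a factor. A set and its complement define the same stratum.

Shapiro \cite{Sh} introduced these strata and made two conjectures.
\begin{itemize}
\item \emph{Reversal invariance.} If $\cR_{n,S}\ne\emptyset$, then $S$ is invariant under $i\mapsto n+1-i$.
\item \emph{Expected codimension.} A non-empty stratum with $|S|=d$ has codimension $\kappa(n,d):=\lceil d(n-d)/2\rceil$.
\end{itemize}
The second conjecture predicts that the codimension of $\Red_n\cap\cU_n$ grows linearly. It should be $(n-1)/2$ for odd $n$, and $n-2$ for even $n\ge4$.

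The following property is weaker than reversal invariance.
\begin{Definition}
A set of sites $S$ is \emph{balanced} if $\sum_{i\in S}(2i-n-1)=0$.
\end{Definition}

\subsection{Contents of the paper}
In \S\ref{sec:prelim} we collect some facts about factors and adjugates.

\subsubsection{Linear growth of the codimension}
Our main result, proved in \S\ref{sec:codim}, allows arbitrary coincidences among the $a_i$.

\smallskip
\emph{Theorem \ref{thm:main}. Every irreducible component of $\Red_n$ has codimension at least $\lfloor n/2\rfloor$ in $\cX_n$. For odd $n$ one has $\codim\Red_n=(n-1)/2$.}
\smallskip

The proof has two parts. First, $d$ additional equations force a factor of degree $d$ to contain a line. Second, the pencils whose curve contains a line are controlled by cancellations in a product of unipotent $2\times2$ matrices.

\subsubsection{Reversal invariance}
This conjecture is decided in \S\ref{sec:balance}.

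\smallskip
\emph{Theorems \ref{thm:balance} and \ref{thm:counter}. If $\cR_{n,S}\neq\emptyset$, then $S$ is balanced. Reversal invariance holds for $n\le6$ and fails for $n=7$: the stratum $\cR_{7,\{1,5,6\}}$ contains a real symmetric pencil.}

\subsubsection{Expected codimension}
In \S\ref{sec:strata} we study the individual strata.

\smallskip
\emph{Theorem \ref{thm:strata} and Proposition \ref{prop:excess}. If $|S|=2$, every component of $\cR_{n,S}$ has the expected codimension $n-2$. If $2\le|S|\le n-2$, every component has codimension at least $2\lfloor n/3\rfloor$. For each $n\ge13$ some stratum with $|S|=6$ has codimension less than expected.}
\smallskip

Some consequences are given in \S\ref{sec:appl}. We do not determine the exact codimension of the reducible locus for all even $n$; see Corollary \ref{cor:principal}.

\subsection{Earlier work}
\subsubsection{Jacobi pencils}
Shapiro \cite{Sh} classified the reducible pencils in $\cU_n$ for $n\le4$. He proved that over $\cU_n$ all factors have even degree when $n$ is even, and that a linear factor must sit at the central site. We use two other results from that paper.

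\begin{enumerate}
\item[(S1)] The stratum $\cR_{n,S}$ is closed in $\cU_n$, and each of its components has codimension at most $\kappa(n,|S|)$.
\item[(S2)] (The peeling identity.) Let $n\ge3$ and $c_k=\gamma(a_{k+1}-a_1)(a_k-a_n)$ for all $k$. Then
\[
\chi=\big((\lambda+a_1)(\lambda+a_n)+\gamma(a_1-a_n)^2w^2\big)\,\tilde\chi .
\]
Here $\tilde\chi$ belongs to the pencil with diagonal $a_2,\dots,a_{n-1}$ and squared couplings $\tilde c_k=\gamma(a_{k+1}-a_1)(a_{k+2}-a_n)$.
\end{enumerate}

The strongest lower bound we know is due to Faust \cite{Fa}: $\codim\Red_n\ge2$ for $n\ge4$. Faust also showed that, for $n=2m+1$ and any fixed $b$, the diagonals with a constant eigenvalue branch have codimension $m$. The inequality we need from this result is part 2 of Proposition \ref{prop:lines}, and we include a proof.

\subsubsection{Techniques}
The word reduction in Lemma \ref{lem:word} is the normal form argument familiar from Nagao's description of $GL_2$ over a polynomial ring \cite{Na}. Computing the divisors of eigenvector coordinates, as in Theorem \ref{thm:balance}, is standard for difference operators \cite{vMM}.

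In \S\ref{sec:strata} we test entries of the adjugate against the ideal of two factors, using a Noether-type theorem. Kerner and Vinnikov \cite{KV} use this technique to decide whether a local determinantal representation is a direct sum. Here it serves to bound tangent spaces.

\section{Preliminaries and background}\label{sec:prelim}
\subsection{Families of factors}\label{sec:families}
Let $\cP_d$ be the affine space of polynomials in $\lambda,w$ of total degree $d$ in which $\lambda^d$ has coefficient $1$. Then $\chi\in\cP_n$, and each factor of $\chi$ is proportional to an element of some $\cP_d$.

The multiplication $\cP_d\times\cP_{n-d}\to\cP_n$ is finite. Indeed, it is obtained by restricting, over an affine chart, the multiplication map of projective spaces of ternary forms, which is proper with finite fibers. Hence
\[
\cI_d:=\{(a,b,F)\in\cX_n\times\cP_d:\ F\mid\chi\}
\]
is finite over $\cX_n$. The set $\Red_n$ is the union of the images of $\cI_d$ for $1\le d\le n/2$, so it is closed.

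For $F\in\cP_d$ put $F_s=s^dF(\lambda/s,w/s)$. This is polynomial in $s$, with $F_1=F$ and $F_0=F^\tp$. The pencil $(sa,b)$ has the polynomial $\chi_s$. We get a morphism
\begin{equation}\label{eq:contract}
\C\times\cI_d\to\cI_d,\qquad (s,(a,b,F))\mapsto(sa,b,F_s).
\end{equation}

\subsection{The adjugate of a tridiagonal matrix}
Let $M$ be a symmetric tridiagonal matrix over a commutative ring, with invertible off-diagonal entries $b_1,\dots,b_{n-1}$. Let $L_k$ and $R_k$ be its principal minors on the sites $1,\dots,k$ and $k,\dots,n$ respectively, with $L_0=R_{n+1}=1$. Expanding the cofactors gives
\[
M^\vee_{ij}=(-1)^{i+j}b_i\cdots b_{j-1}L_{i-1}R_{j+1}\qquad(i\le j).
\]

\begin{Lemma}\label{lem:adj}
Put $\beta_i=(-1)^{n-i}b_i\cdots b_{n-1}$. Then
\[
L_{n-1}M^\vee_{ij}\equiv\beta_i\beta_jL_{i-1}L_{j-1}\pmod{\det M}.
\]
In particular, $L_{n-1}$ is invertible modulo $\det M$.
\end{Lemma}
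\begin{proof}
By Jacobi's identity, $\det M$ divides the $2\times2$ minors of $M^\vee$. Thus $M^\vee_{nn}M^\vee_{ij}\equiv M^\vee_{in}M^\vee_{nj}$, which is the stated congruence. For $i=j=1$ its right side is the unit $\beta_1^2$.
\end{proof}

\subsection{An affine model}\label{sec:model}
For linear forms $x_k=p_kX+q_kY$, let $K(x)\in\C[X,Y]$ be the determinant of the tridiagonal matrix with diagonal $x_1,\dots,x_n$ and off-diagonal entries $1$. Suppose that all $p_k\ne0$, and put
\[
a_k=q_k/p_k,\qquad c_k=1/(p_kp_{k+1}).
\]
Rescaling rows and columns gives
\[
K(x)=p_1\cdots p_n\,Y^n\chi(X/Y,1/Y),\qquad K(x)^\tp=x_1\cdots x_n.
\]
So $K$ and $\chi$ describe the same projective curve in two charts, and neither line at infinity is a component. The functions $(p_1,a,c)$ are coordinates on the set of such $x$. Therefore codimensions can be computed in this model.

The set $\cU_n$ corresponds to pairwise non-proportional $x_k$. Let $T$ denote the complement of $S$. The stratum $\cR_{n,S}$ corresponds to the existence of a factorization
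\begin{equation}\label{eq:FG}
K(x)=FG,\qquad F^\tp=\prod_{i\in S}x_i,\qquad G^\tp=\prod_{i\in T}x_i .
\end{equation}
Since $K^\tp$ is square-free, a factor of $K$ is determined by its top form. Also $K(-X,-Y)=(-1)^nK(X,Y)$. Hence, for $d=|S|$, the factor $F$ lies in
\[
V_d:=\{H\in\C[X,Y]:\ \deg H\le d,\ \ H(-X,-Y)=(-1)^dH(X,Y)\}.
\]

\subsection{Symmetries of the strata}\label{sec:sym}
Each stratum is preserved by translating all the $a_k$, by scaling all the $a_k$, and by scaling all the $c_k$. It is also preserved by
\begin{equation}\label{eq:moebius}
a_k'=\frac1{\mu+a_k},\qquad c_k'=\frac{c_k}{(\mu+a_k)(\mu+a_{k+1})},
\end{equation}
whenever the denominators are non-zero. Indeed, rescaling rows and columns gives
\[
\chi'(\lambda,w)=\frac{\lambda^n}{\prod_k(\mu+a_k)}\,\chi\Big(\mu+\frac1\lambda,\frac w\lambda\Big).
\]

\subsection{Top forms}
We need the following elementary form of Max Noether's theorem.
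\begin{Lemma}\label{lem:noether}
Let $F,G\in\C[X,Y]$ have coprime top forms. If $0\ne H\in(F,G)$, then $H^\tp\in(F^\tp,G^\tp)$.
\end{Lemma}
\begin{proof}
Write $H=\alpha F+\beta G$ with $\max(\deg\alpha F,\deg\beta G)$ minimal. If this maximum exceeds $\deg H$, the top forms cancel. Then $\alpha^\tp=hG^\tp$ and $\beta^\tp=-hF^\tp$ for some form $h$. The pair $(\alpha-hG,\beta+hF)$ has a smaller maximum, a contradiction. So the maximum is $\deg H$, and we take the homogeneous parts of this degree.
\end{proof}

\section{The codimension of the reducible locus}\label{sec:codim}
In this section the $a_i$ are arbitrary.

\subsection{Preparations}
For $\xi,\eta\in\C^2$ write $[\xi,\eta]=\det(\xi,\eta)$.

\begin{Lemma}\label{lem:word}
Let $\phi_0,\dots,\phi_n\in\C^2$ be non-zero vectors, with directions $\theta_0,\dots,\theta_n\in\PP^1$. For $a\in\C^n$ define operators $N_k\xi=a_k[\phi_k,\xi]\phi_k$. Suppose that
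\begin{equation}\label{eq:word}
\big[\phi_0,\ (1+zN_n)\cdots(1+zN_1)\phi_0\big]=0\quad\text{for all }z.
\end{equation}
Then there is a partition $\{0,\dots,n\}=I_0\sqcup\dots\sqcup I_r$, with $0\in I_0$, such that:
\begin{enumerate}
\item $\theta_k$ is constant on each block;
\item $\sum_{k\in I_j}N_k=0$ for $1\le j\le r$;
\item the sequence $\theta_0,\theta_1,\dots,\theta_n,\theta_0$ changes its value at most $2r$ times.
\end{enumerate}
\end{Lemma}
\begin{proof}
We modify a list $J_1,\dots,J_s$ of disjoint sets of sites. On each set $J$ the direction is constant, with value $\theta(J)$. Thus $N_J:=\sum_{k\in J}N_k$ has the form $\alpha_J[\phi_J,\cdot\,]\phi_J$, where $\phi_J$ has direction $\theta(J)$. We maintain the identity
\[
\big[\phi_0,\ (1+zN_{J_s})\cdots(1+zN_{J_1})\phi_0\big]=0.
\]
Start with the list $\{1\},\dots,\{n\}$ and with $I_0=\{0\}$. Apply the following moves for as long as possible.
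\begin{itemize}
\item Merge two consecutive sets $J,J'$ of the same direction. This preserves the identity, since $N_{J'}N_J=0$.
\item If the first or the last set $J$ has direction $\theta_0$, remove it and add its elements to $I_0$. This preserves the identity, since $N_J\phi_0=0$ and $[\phi_0,N_J\xi]=0$.
\item If $N_J=0$, remove $J$ and make it a new block of the partition.
\end{itemize}
Each move shortens the list. If the final list were non-empty, the coefficient of $z^s$ in the identity would be
\[
\alpha_{J_1}\cdots\alpha_{J_s}\,[\phi_0,\phi_{J_s}][\phi_{J_s},\phi_{J_{s-1}}]\cdots[\phi_{J_1},\phi_0].
\]
This is non-zero because no move applies. So the final list is empty, which gives (1) and (2).

Consider the number of changes in the sequence $\theta_0,\theta(J_1),\dots,\theta(J_s),\theta_0$. The first two moves preserve it, and the third lowers it by at most $2$. The third move is made $r$ times, and the final number of changes is zero. This gives (3).
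\end{proof}

\subsection{Curves that contain a line}
\begin{Proposition}\label{prop:lines}\
\begin{enumerate}
\item The set $\Lambda=\{(a,b,\nu)\in\cX_n\times\C^*:\ \chi(-\nu w,w)\equiv0\}$ has dimension at most $n-1$.
\item Let $n=2m+1$. For each fixed $b$, the set $\{a:\chi(0,w)\equiv0\}$ has dimension at most $m$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Suppose that $\chi(-\nu w,w)\equiv0$, where for now $\nu\in\C$. Equivalently, $zA+B-\nu$ is singular for all $z$.

{\bf Step 1.} Put $b_0=b_n=1$. Define $\phi_0,\dots,\phi_{n+1}\in\C^2$ by $\phi_0=(1,0)$, $\phi_1=(0,1)$ and
\[
b_{k-1}\phi_{k-1}-\nu\phi_k+b_k\phi_{k+1}=0,\qquad1\le k\le n.
\]
These vectors depend only on $(b,\nu)$. Taking brackets with $\phi_k$ and with $\phi_{k-1}$ gives
\begin{equation}\label{eq:brackets}
[\phi_k,\phi_{k+1}]=\frac1{b_k},\qquad[\phi_{k-1},\phi_{k+1}]=\frac{\nu}{b_{k-1}b_k}.
\end{equation}
In particular, consecutive directions $\theta_k,\theta_{k+1}$ are distinct.

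{\bf Step 2.} Given numbers $v_0,\dots,v_{n+1}$, define $\xi_0,\dots,\xi_n\in\C^2$ by
\[
v_k=[\phi_k,\xi_k],\qquad v_{k+1}=[\phi_{k+1},\xi_k].
\]
Then $\xi_k=\xi_{k-1}+\sigma_k\phi_k$ for some scalars $\sigma_k$, and \eqref{eq:brackets} gives
\[
b_{k-1}v_{k-1}+(za_k-\nu)v_k+b_kv_{k+1}=za_kv_k-\sigma_k .
\]
So the left side vanishes if and only if $\xi_k=(1+zN_k)\xi_{k-1}$, with $N_k$ as in Lemma \ref{lem:word}. The kernel of $zA+B-\nu$ consists of the solutions with $v_0=v_{n+1}=0$. The condition $v_0=0$ means that $\xi_0$ is proportional to $\phi_0$. Hence
\[
\big[\phi_{n+1},\ (1+zN_n)\cdots(1+zN_1)\phi_0\big]=0\quad\text{for all }z.
\]
Setting $z=0$ gives $\theta_{n+1}=\theta_0$. Thus \eqref{eq:word} holds, and we obtain a partition $I_0,\dots,I_r$.

There are finitely many partitions, so we may fix one. For given $(b,\nu)$, condition (2) of the lemma consists of $r$ non-trivial linear equations in disjoint sets of the variables $a_k$. Therefore $a$ lies in a linear space of dimension $n-r$.

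{\bf Step 3.} Consecutive directions are distinct, so condition (3) gives $2r\ge n+1$. For $n=2m+1$ this means $n-r\le m$. Taking $\nu=0$ proves part 2.

{\bf Step 4.} Let $\nu\ne0$. By \eqref{eq:brackets}, the points $\theta_0,\theta_1,\theta_2$ are pairwise distinct, and
\[
\frac{b_k^2}{\nu^2}=\frac{[\phi_{k-1},\phi_k][\phi_{k+1},\phi_{k+2}]}{[\phi_{k-1},\phi_{k+1}][\phi_k,\phi_{k+2}]},\qquad1\le k\le n-1.
\]
The right side is a cross-ratio of four of the directions. The directions are given by $r+1$ points of $\PP^1$, one for each block, and three of these points can be normalized by $PGL_2$. So $b$ is determined, up to signs, by $\nu$ and $r-2$ further parameters. The contribution of our partition to $\Lambda$ has dimension at most
\[
1+(r-2)+(n-r)=n-1.\qedhere
\]
\end{proof}

The line $\lambda=0$ is special, and we need one more estimate for it.
\begin{Lemma}\label{lem:nilp}
Let $n=2m+1$ and $0\le j\le m$. The set of $b\in(\C^*)^{2m}$ for which $\lambda^{2j+1}$ divides $\det(\lambda+B)$ has dimension at most $2m-j$.
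\end{Lemma}
\begin{proof}
Put $M=\lambda+B$, and write $\det M=\lambda(\lambda^{2m}+f_1\lambda^{2m-2}+\dots+f_m)$. It suffices to show that $b\mapsto(f_1,\dots,f_m)$ is a submersion.

We have $\partial\det M/\partial b_k=2M^\vee_{k,k+1}$. By Lemma \ref{lem:adj}, $L_{n-1}M^\vee_{k,k+1}$ is congruent modulo $\det M$ to a non-zero constant times $L_{k-1}L_k$. For $1\le k\le m$ these products have the distinct degrees $2k-1<n$ in $\lambda$. Hence these $m$ partial derivatives are linearly independent.
\end{proof}

\subsection{The general case}
\begin{Theorem}\label{thm:main}
Every irreducible component of $\Red_n$ has codimension at least $\lfloor n/2\rfloor$ in $\cX_n$. For odd $n$ one has $\codim\Red_n=(n-1)/2$.
\end{Theorem}
\begin{proof}
A reducible $\chi$ has a factor $F\in\cP_d$ with $1\le d\le n/2$. We distinguish two cases, according to $F^\tp$.

{\bf Step 1.} \emph{The case $F^\tp\ne\lambda^d$.} These pencils are covered by
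\[
\cJ=\{(a,b,F,\nu)\in\cI_d\times\C^*:\ F^\tp(-\nu,1)=0\}.
\]
Let $\Sigma$ be an irreducible component of $\cJ$. The map \eqref{eq:contract} does not change $F^\tp$, so it defines a map $\C\times\cJ\to\cJ$. The image of $\C\times\Sigma$ is irreducible and contains $\Sigma$, hence equals $\Sigma$. Taking $s=0$, we see that $\Sigma$ contains a point with $F=F^\tp$.

On $\cJ$ the polynomial $F(-\nu w,w)$ has degree less than $d$. So the subset $W\subset\Sigma$ on which it vanishes identically is defined by $d$ equations. The point just found lies in $W$, so $W$ is non-empty. By Krull's principal ideal theorem, $\dim W\ge\dim\Sigma-d$.

Forgetting $F$ maps $W$ to $\Lambda$ with finite fibers. Proposition \ref{prop:lines} gives $\dim\Sigma\le n-1+d$. As $\dim\cX_n=2n-1$, the image of $\Sigma$ has codimension at least $n-d\ge n/2$.

{\bf Step 2.} \emph{The case $F^\tp=\lambda^d$.} Since $\chi^\tp=\det(\lambda+wB)$, the matrix $B$ is singular. For even $n$ one has $\det B=\pm c_1c_3\cdots c_{n-1}\ne0$. So $n=2m+1$.

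Replace $F$ by the monic least common multiple of $F(\lambda,w)$ and $F(\lambda,-w)$. This is still a factor of $\chi$. It is even in $w$, and its top form is $\lambda^e$ for some $1\le e\le n$. Thus our pencils are covered by the sets
\[
\cJ'_e=\{(a,b,F)\in\cI_e:\ F\text{ is even in }w,\ F^\tp=\lambda^e\}.
\]
Put $j=\lfloor e/2\rfloor$, and let $\Sigma$ be a component of $\cJ'_e$. As in Step 1, $\Sigma$ contains a point with $F=F^\tp$. The polynomial $F(0,w)$ is even of degree less than $e$. Hence its identical vanishing defines a non-empty subset $W\subset\Sigma$ by at most $j+1$ equations.

On $W$ the odd polynomial $\det(\lambda+B)$ is divisible by $\lambda^e$, hence by $\lambda^{2j+1}$. Also $\chi(0,w)\equiv0$ on $W$. Lemma \ref{lem:nilp} and part 2 of Proposition \ref{prop:lines} give $\dim W\le(2m-j)+m$. Therefore $\dim\Sigma\le3m+1$. As $\dim\cX_n=4m+1$, the image of $\Sigma$ has codimension at least $m$.

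{\bf Step 3.} \emph{Sharpness for $n=2m+1$.} Impose the $m$ equations $a_1=a_3=\dots=a_n$. For $\lambda=-a_1$, the $m+1$ odd rows of $\lambda+A+wB$ are supported in the $m$ even columns. So $\lambda+a_1$ divides $\chi$.
\end{proof}

\begin{Remark}
Connectedness cannot be dropped, since each hyperplane $b_k=0$ consists of reducible pencils. The separate treatment of $\nu=0$ is also necessary. For odd $n$, Step 3 gives linear factors in codimension $(n-1)/2$, whereas the bound of Step 1 for $d=1$ is $n-1$.
\end{Remark}

\section{Balanced sets of sites}\label{sec:balance}
From now on the $a_i$ are pairwise distinct, unless stated otherwise.

\subsection{A necessary condition}
\begin{Theorem}\label{thm:balance}
If $\cR_{n,S}\ne\emptyset$, then $S$ is balanced.
\end{Theorem}
\begin{proof}
Take a factorization \eqref{eq:FG}, and let $C$ be the projective closure of $\{F=0\}$. As $F^\tp$ is square-free, $C$ is reduced and meets the line at infinity transversally. The intersection consists of smooth points $P_i$, $i\in S$, where $P_i$ is given by $x_i=0$. For $k\ne i$, the function $x_k$ has a simple pole on $C$ at $P_i$.

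The minor $L_{i-1}$ has top form $x_1\cdots x_{i-1}$, so it has a pole of order $i-1$ at $P_i$. Likewise $R_{i+1}$ has a pole of order $n-i$ there. Lemma \ref{lem:adj} gives
\[
L_{n-1}L_{i-1}R_{i+1}=L_{i-1}^2\quad\text{on }C.
\]
Hence the order of $L_{n-1}$ at $P_i$ is $n+1-2i$.

By the same lemma, $L_{n-1}$ has no zeros on the affine part of $C$. Its divisor has degree zero on the normalization of each component of $C$. Therefore $\sum_{i\in S}(n+1-2i)=0$.
\end{proof}

\begin{Remark}\label{rem:parity}
A balanced set of size $d$ has sum $d(n+1)/2$. So $d$ is even when $n$ is even, and a balanced singleton is the central site. Thus the theorem contains both structural results of \cite{Sh}.
\end{Remark}

\subsection{Failure of reversal invariance}
\begin{Theorem}\label{thm:counter}\
\begin{enumerate}
\item If $n\le6$ and $\cR_{n,S}\ne\emptyset$, then $S$ is invariant under reversal.
\item The real symmetric pencil of size $7$ with
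\[
a=\Big(2,\frac87,-\frac{14}{13},-\frac85,-2,-\frac25,\frac23\Big),\qquad
c=\Big(\frac27,\frac{80}{91},\frac{33}{65},\frac1{30},\frac23,\frac4{15}\Big)
\]
has the factor $(\lambda+2)(\lambda-2)(\lambda-\frac25)-\frac85\lambda w^2$. Its set of sites is $\{1,5,6\}$, which is not invariant under reversal.
\end{enumerate}
\end{Theorem}
\begin{proof}
{\bf 1.} Passing to the complement, assume $|S|\le n/2$. Remark \ref{rem:parity} excludes $|S|=3$. A balanced set with one or two elements is invariant under reversal.

{\bf 2.} The verification is shorter for the auxiliary pencil
\[
a=\Big(0,\frac38,-\frac{10}7,-\frac98,-1,-3,1\Big),\qquad
c=\Big(\frac18,-\frac57,\frac{33}{112},\frac1{96},\frac56,-1\Big).
\]
The leading principal minors of $\lambda+A+wB$ satisfy $L_0=1$, $L_1=\lambda$ and
\[
L_k=(\lambda+a_k)L_{k-1}-c_{k-1}w^2L_{k-2}.
\]
Substituting $w^2=\lambda(\lambda-1)(\lambda-3)$, we find successively
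\begin{align*}
L_2&=-\tfrac18\lambda^2(\lambda-12),&
L_3&=\tfrac{33}{56}\lambda^3(\lambda-2),\\
L_4&=\tfrac{33}{896}\lambda^4(\lambda^2+1),&
L_5&=\tfrac{55}{1792}\lambda^5(\lambda-1)(\lambda+1),\\
L_6&=-\tfrac{55}{1792}\lambda^6(\lambda-1)^2(\lambda-3),&
L_7&=0.
\end{align*}
So $\lambda(\lambda-1)(\lambda-3)-w^2$ divides $\chi$, and its set of sites is $\{1,5,6\}$. The transformation \eqref{eq:moebius} with $\mu=\frac12$ gives the stated pencil and factor. Its squared couplings are positive, so $b$ can be chosen real.
\end{proof}

\section{The codimension of the strata}\label{sec:strata}
\subsection{Lower bounds}
\begin{Theorem}\label{thm:strata}
Let $d=|S|$, and let $\Sigma$ be an irreducible component of $\cR_{n,S}$.
\begin{enumerate}
\item If $d=2$, then $\codim\Sigma=n-2=\kappa(n,2)$.
\item If $d=3$, then $\codim\Sigma\ge n-3$.
\item If $2\le d\le n-2$, then $\codim\Sigma\ge2\lfloor n/3\rfloor$.
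\end{enumerate}
\end{Theorem}
\begin{proof}
We work in the model of \S\ref{sec:model}.

{\bf Step 1.} \emph{The tangent space.} Let $\cT$ be the tangent space of $\Sigma$ at a general point $x$. It is a subspace of the $2n$-dimensional space of tuples $E=(E_1,\dots,E_n)$ of linear forms.

Some component of the variety of triples $(x,F,G)$ satisfying \eqref{eq:FG} dominates $\Sigma$. By generic smoothness, each $E\in\cT$ lifts to a tangent vector $(E,\dot F,\dot G)$, where $\dot F\in V_d$. Differentiating \eqref{eq:FG} gives
\[
\sum_kE_kL_{k-1}R_{k+1}=\dot FG+F\dot G .
\]
Multiply by $L_{n-1}$ and apply Lemma \ref{lem:adj}. We obtain
\begin{equation}\label{eq:tangent}
H(E):=\sum_kE_kL_{k-1}^2\ \equiv\ L_{n-1}G\,\dot F\pmod F .
\end{equation}
Put $\pi_k=x_1\cdots x_{k-1}$. If $E_k$ is the last non-zero entry of $E$, then
\begin{equation}\label{eq:top}
H(E)^\tp=E_k\pi_k^2 .
\end{equation}
Let $f_k$ and $g_k$ be the products of the $x_i$ with $i\ge k$, taken over $i\in S$ and over $i\in T$ respectively. Both are coprime to $\pi_k$.

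{\bf Step 2.} \emph{Factors of small degree.} Write $S=\{i_1<\dots<i_d\}$, with $d\ge2$. Consider the linear map $\cT\to\C[X,Y]/(F)$ induced by $H$. By \eqref{eq:tangent}, and because $F\in V_d$, its rank is at most $\dim V_d-1$.

Let $E$ be in the kernel, with last non-zero entry $E_k$. By \eqref{eq:top}, $F^\tp$ divides $E_k\pi_k^2$, so $f_k$ divides $E_k$. This is impossible for $k\le i_{d-1}$. For $i_{d-1}<k\le i_d$ it confines $E_k$ to a one-dimensional space. Filtering the kernel by $k$, we see that its dimension is at most
\[
(i_d-i_{d-1})+2(n-i_d)=2n-i_{d-1}-i_d.
\]
Consequently
\[
\codim\Sigma\ \ge\ i_{d-1}+i_d-(\dim V_d-1).
\]

For $d=2$ we have $\dim V_2=4$, and Theorem \ref{thm:balance} gives $i_1+i_2=n+1$. So $\codim\Sigma\ge n-2$, and (S1) gives equality.

For $d=3$ we have $\dim V_3=6$ and $i_1+i_2+i_3=3(n+1)/2$. Thus $i_1\le(n-1)/2$ and $i_2+i_3\ge n+2$. So $\codim\Sigma\ge n-3$.

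This proves parts 1 and 2. It also proves part 3 when $\min(d,n-d)\le3$. Indeed, $n-2\ge2\lfloor n/3\rfloor$ for $n\ge4$. If the minimum is $3$, then $n$ is odd and $n\ge7$, so $n-3\ge2\lfloor n/3\rfloor$.

{\bf Step 3.} \emph{Both factors have degree at least $4$.} It suffices to show that no non-zero $E\in\cT$ is supported on the sites $k\le n/3$. Suppose there is one, and let $E_k$ be its last non-zero entry.

First, $\deg f_k\ge2$. Otherwise at most one element of $S$ is $\ge k$, and
\[
\sum_{i\in S}i\le n+(d-1)\frac n3\le\frac{dn}2,
\]
contrary to Theorem \ref{thm:balance}. In the same way $\deg g_k\ge2$. Next, $\deg f_k+\deg g_k=n-k+1>2k$. Interchanging $S$ and $T$ if necessary, we may assume that $\deg g_k>k$.

By \eqref{eq:tangent} we have $H(E)\in(F,G)$. Lemma \ref{lem:noether} and \eqref{eq:top} give
\[
E_k\pi_k^2=\alpha F^\tp+\beta G^\tp
\]
with homogeneous $\alpha,\beta$. Write $F^\tp=f'f_k$ and $G^\tp=g'g_k$, so that $\pi_k=f'g'$. The $x_i$ are pairwise coprime, hence $g'\mid\alpha$ and $f'\mid\beta$. Dividing by $\pi_k$, we get an identity of forms of degree $k$:
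\[
E_k\pi_k=\alpha'f_k+\beta'g_k .
\]
As $\deg g_k>k$, we have $\beta'=0$. Then $f_k$ divides the non-zero linear form $E_k$. This contradicts $\deg f_k\ge2$.
\end{proof}

For $|S|=1$ the codimension is also the expected one, by Remark \ref{rem:parity}, Theorem \ref{thm:main} and (S1).

\subsection{Strata of excess dimension}
The symmetries of \S\ref{sec:sym} have four parameters. For $n\ge3$ the expected codimension can therefore be attained only if $\kappa(n,d)\le2n-5$. The next observation, obtained by iterating (S2), shows that the conjecture fails even with this restriction.

\begin{Proposition}\label{prop:excess}
Let $n\ge4$, and let $S$ be invariant under reversal. Then $\dim\cR_{n,S}\ge5$. In particular, for $n\ge13$ and $|S|=6$,
\[
\codim\cR_{n,S}\le2n-6<3(n-6)=\kappa(n,6).
\]
\end{Proposition}
\begin{proof}
For general $q$, take $a_k=q^k$ and $c_k=\gamma(a_{k+1}-a_1)(a_k-a_n)$, with $\gamma\ne0$. The smaller pencil in (S2) has squared couplings
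\[
\gamma(q^{k+1}-q)(q^{k+2}-q^n)=\gamma(q^{k+2}-q^2)(q^{k+1}-q^{n-1}).
\]
These are again of the form required in (S2), for the diagonal $q^2,\dots,q^{n-1}$. By induction, each orbit $\{i,n+1-i\}$ is the set of sites of a factor. So our pencil lies in $\cR_{n,S}$.

By \S\ref{sec:sym}, the stratum contains pencils with $a_k=g(q^k)$ for a general $g\in PGL_2$, and their squared couplings can be multiplied by any common non-zero constant. The cross-ratio of $a_1,\dots,a_4$ is a non-constant function of $q$. Once $q$ is known, $a$ determines $g$. So this family has dimension $1+3+1=5$.
\end{proof}

For $n=13$ one has $\kappa(13,6)=21=2n-5$. The expected dimension is $4$, and the actual dimension is at least $5$.

\section{Some applications}\label{sec:appl}
Theorem \ref{thm:main} gives an irreducibility test that depends only on the number of parameters. Coincidences among the $a_i$ are allowed in it.

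\begin{Corollary}
The general member of any irreducible subvariety of $\cX_n$ of codimension less than $\lfloor n/2\rfloor$ has an irreducible spectral curve. For example, one may prescribe any $\lfloor n/2\rfloor-1$ of the entries $a_i,b_i$, with $b_i\ne0$, and choose the others generically. \qed
\end{Corollary}

For distinct diagonal entries we can say more.

\begin{Corollary}\label{cor:principal}\
\begin{enumerate}
\item Let $n\ge5$ be odd. Then $\Red_n\cap\cU_n$ has codimension $(n-1)/2$. Its components of this codimension are exactly the components of the central stratum $\cR_{n,\{(n+1)/2\}}$. All the others have codimension at least $2\lfloor n/3\rfloor$.
\item Let $n\ge4$ be even. Then $2\lfloor n/3\rfloor\le\codim(\Red_n\cap\cU_n)\le n-2$.
\end{enumerate}
\end{Corollary}
\begin{proof}
By Proposition \ref{prop:excess}, the central stratum (for odd $n$) and the stratum $\cR_{n,\{1,n\}}$ are non-empty. By \S\ref{sec:strata}, their components have codimensions $(n-1)/2$ and $n-2$ respectively. By Remark \ref{rem:parity}, every non-empty stratum other than the central one has $2\le|S|\le n-2$. So part 3 of Theorem \ref{thm:strata} applies to it.

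For odd $n\ge7$ one has $2\lfloor n/3\rfloor>(n-1)/2$. For $n=5$ the non-central strata have codimension $3>2$, by part 1 of that theorem.
\end{proof}

Thus the value predicted in \cite{Sh} for the codimension of $\Red_n\cap\cU_n$ is correct for all odd $n$, and for $n=4,6$. Whether it equals $n-2$ for even $n\ge8$ remains open.

\end{document}
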